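\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oA}{\mathcal{A}}
\newcommand{\oD}{\mathcal{D}}
\newcommand{\oG}{\mathcal{G}}
\newcommand{\oH}{\mathcal{H}}
\newcommand{\oK}{\mathcal{K}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oQ}{\mathcal{Q}}
\newcommand{\Fr}[1]{\mathbb{F}(#1)}
\newcommand{\FrM}[2]{#1\langle #2\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\oo}{\circ}
\newcommand{\oi}{\circ_{(1)}}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\dd}{\partial}
\newcommand{\id}{\mathsf{1}}
\newcommand{\inv}{^{\langle -1\rangle}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
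\newtheorem{example}[definition]{Example}
\newtheorem{convention}[definition]{Convention}

\title{Minimal models of cube-zero operads\\ and the anti-associative operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the homology of a partial free resolution of an operad is the tensor operad on a syzygy of its module of K\"ahler differentials.
This yields an operadic L\"ofwall formula for all operads whose augmentation ideal has zero cube.
We use it to determine the minimal model of the anti-associative operad in all arities.
\end{abstract}

\section{Introduction}

The minimal model of an operad $\oP$ describes homotopy $\oP$-algebras and provides the operadic cohomology of $\oP$-algebras \cite{MModels}.
If $\oP$ is Koszul, the generators of the model are read off from the Koszul dual $\oP^!$ \cite{GK}.
Otherwise they are the homology of the bar construction, and this has to be computed.

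The simplest quadratic operad which is not Koszul is the operad $\oA$ for \emph{anti-associative} algebras, given by
$$(ab)c+a(bc)=0.$$
It is only three-dimensional.
Markl and Remm \cite{MR} raised the problem of finding its minimal model and computed the beginning: one generator in each of the arities $2$ and $3$, none in arity $4$, and four in arity $5$.
The Gr\"obner basis method of Dotsenko and Khoroshkin \cite{DK} gives a free resolution, whose generators bound those of the minimal model from above.
Inverting the generating series of $\oA$ gives the Euler characteristic of the generators in each arity, see \cite{MR}, \cite{DMR}.
To our knowledge, the generators themselves have not been determined beyond low arities.

In this paper we solve the problem.
The number of generators of arity $n\geq 2$ and degree $n-2-s$ is
\begin{equation} \label{MainFormula}
b_{n,s}=\frac{(n+s-1)!}{n!\,s!}\,[t^{n-4s-1}]\,(1+2t+3t^2)(4+6t+6t^2+3t^3+t^4)^s
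\end{equation}
for $s\geq 0$, and there are no others.
Here $[t^j]$ extracts the coefficient of $t^j$.
We give a basis of the generators and an explicit recursion for the differential.
We do not have a closed form for this recursion.

The solution is a special case of a general principle.
Take a free resolution of an operad $\oQ$ and stop it after finitely many steps.
We prove that the whole homology of the resulting dg operad is freely generated over $\oQ$ by one operadic \emph{module}, and that this module is the kernel of a map of free modules.
Thus a non-linear computation is replaced by a linear one.

The principle applies to the dual bar construction of every \emph{cube-zero} operad $\oP$, that is, one with nothing above weight $2$.
It expresses the generators of the minimal model in terms of $\oP$ and $\oP^!$ alone, with no Koszulness assumption.
In particular, the functional equation of Ginzburg and Kapranov is sufficient for Koszulness of such operads.

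For associative algebras, the corresponding formula is due to L\"ofwall \cite{Lofwall}, and related descriptions of loop space homology go back to Lemaire \cite{Lemaire}.
The new point for operads is that the composition product is not linear in its second argument, so the homology has to be found inductively.
Our linearization of a free operad follows Doubek \cite{Doubek} and Merkulov and Vallette \cite{MV}.
The complex of right modules which we derive from it is a version of the Koszul complex of \cite{GK}.

\begin{convention}
The ground field $k$ has characteristic $0$.
The general results hold for both symmetric and non-symmetric operads, with the same proofs.
All the explicit examples, including $\oA$, are non-symmetric.
\end{convention}

In \textbf{Section \ref{SectionBasics}}, we fix the gradings and recall operadic modules and generating series.

In \textbf{Section \ref{SectionSkeleta}}, we compute the homology of a partial resolution, first as a collection (Theorem \ref{ThmCollection}) and then as an operad (Theorem \ref{ThmOperad}).

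In \textbf{Section \ref{SectionLofwall}}, we pass to bar constructions and obtain the L\"ofwall formula and the criterion for Koszulness.

In \textbf{Section \ref{SectionAnti}}, we construct the minimal model of $\oA$ and describe the cochains of anti-associative algebras in all degrees.

\section{Basics} \label{SectionBasics}

Our general reference is \cite{LV}.
We use the following conventions:
\begin{itemize}
\item A \emph{collection} $M$ consists of vector spaces $M(n)$, $n\geq 1$, with actions of the symmetric groups in the symmetric case.
\item Collections carry three gradings: an integer \emph{degree}, which governs the signs, a non-negative \emph{level} and a non-negative \emph{weight}.
The part of level $j$ is $M_j$ and the part of weight $w$ is $M^{(w)}$.
\item The gradings are additive under composition.
Differentials lower the degree and the level by $1$ and preserve the weight.
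The index in $H_j$ is the level.
\item $I$ is the collection spanned by the unit $\id$.
Every operad $\oQ$ satisfies $\oQ^{(0)}=I$, and $\ol{\oQ}$ is its part of positive weight.
\item $\Fr{X}$ is the free operad on a collection $X$ concentrated in positive weights.
\item The composition product $M\oo N$ is spanned by elements $x(y_1,\ldots,y_r)$ with $x\in M(r)$ and $y_i\in N$.
Permutations of inputs are suppressed.
\end{itemize}

We will need the K\"unneth isomorphism \cite[Section 6.2]{LV}
\begin{equation} \label{Kunneth}
H_*(M)\oo H_*(N)\cong H_*(M\oo N)
\end{equation}
and the decomposition of a tree into its root vertex and the subtrees attached to it:
\begin{equation} \label{Root}
\ol{\Fr{X}}\cong X\oo\Fr{X}.
\end{equation}

\subsection{Operadic modules}

A \textbf{$\oQ$-module} is a collection $M$ with operations $q\oo_i a$ and $a\oo_i q$, for $q\in\oQ$ and $a\in M$, satisfying the operad axioms in which exactly one element lies in $M$.
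These objects are also called infinitesimal bimodules.

Let $\oQ\oi M$ be the part of $\oQ\oo(I\op M)$ which is linear in $M$.
It is spanned by the symbols $q\oo_i a$ and is an exact functor of $M$.
The free $\oQ$-module on $X$ is \cite[Section 2.1]{Doubek}
\begin{equation} \label{FreeModule}
\FrM{\oQ}{X}=\oQ\oi(X\oo\oQ).
\end{equation}

\begin{definition}
Let $\Pi$ be a $\oQ$-module concentrated in positive weights.
The \textbf{tensor operad} $T_\oQ(\Pi)$ is the quotient of the free product $\oQ*\Fr{\Pi}$ in which the composites $q\oo_i a$ and $a\oo_i q$, for $q\in\oQ$ and $a\in\Pi$, are identified with their values in $\Pi$.
\end{definition}

A morphism $T_\oQ(\Pi)\to\oH$ is therefore an operad morphism $\oQ\to\oH$ together with a $\oQ$-module morphism $\Pi\to\oH$.

\subsection{Generating series}

For a collection $M$ which is finite-dimensional in each weight, put
$$f_M(t,u):=\sum_{n,w}\dim M^{(w)}(n)\,t^nu^w,\qquad p_M(t,u,z):=\sum_j f_{M_j}(t,u)\,z^j.$$
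In the symmetric case, $t^n$ is replaced by $t^n/n!$.
Series are composed in the variable $t$, and $f\inv$ is the compositional inverse of $f$.
Then $f_{M\oo N}=f_M\oo f_N$ and $p_{M\oo N}=p_M\oo p_N$.

\section{Homology of a partial resolution} \label{SectionSkeleta}

\subsection{Linearization}

\begin{definition}
Let $m\geq 1$.
An \textbf{$m$-skeleton} is a dg operad $\oD=(\Fr{X},d)$ such that
$$X=X_0\op\cdots\op X_m\qquad\mbox{and}\qquad H_j(\oD)=0\mbox{ for }0<j<m.$$
\end{definition}

For $m=1$ the second condition is empty.
A $1$-skeleton is just a presentation, with generators $X_0$ and relations $dX_1$.

Throughout this section, $\oD$ is an $m$-skeleton,
$$\oH:=H_*(\oD),\qquad \oQ:=\oH_0,$$
and $\pi:\oD\to\oQ$ is the projection, which vanishes in positive levels.

Let $\delta:\oD\to\FrM{\oQ}{X}$ be the derivation along $\pi$ given by
$$\delta(x)=x\mbox{ for }x\in X,\qquad \delta(a\oo_i b)=\delta a\oo_i\pi b+\pi a\oo_i\delta b.$$
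Let $\dd$ be the degree $-1$ endomorphism of the $\oQ$-module $\FrM{\oQ}{X}$ with $\dd x:=\delta(dx)$.
Since $\pi d=0$, both $\dd\delta$ and $\delta d$ are derivations along $\pi$.
They agree on $X$, so $\dd\delta=\delta d$ and consequently $\dd^2=0$.
We obtain a complex of free modules
\begin{equation} \label{ModuleComplex}
\FrM{\oQ}{X_m}\xrightarrow{\dd}\FrM{\oQ}{X_{m-1}}\xrightarrow{\dd}\cdots\xrightarrow{\dd}\FrM{\oQ}{X_0}.
\end{equation}
Up to a shift and an augmentation, this is the construction of \cite[Section 3.5]{Doubek}.
The last cokernel represents derivations of $\oQ=\Fr{X_0}/(dX_1)$, so it is the module of K\"ahler differentials of $\oQ$.

Filter \eqref{FreeModule} decreasingly by the weight of the left factor $\oQ$.
We call this the \emph{outer filtration}.
It is finite in each weight and is preserved by $\dd$.
Its top quotient is a complex
$$\oK:=(X\oo\oQ,\dd),$$
and the associated graded complex is $\oQ\oi\oK$.
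The composite of $\delta$ with the projection onto $\oK$ is the chain map
$$\rho:\ol{\oD}=X\oo\oD\to\oK,\qquad \rho\bigl(x(a_1,\ldots,a_r)\bigr)=x(\pi a_1,\ldots,\pi a_r).$$
So the differential of $\oK$ sends $x$ to $\rho(dx)$ and commutes with the right action of $\oQ$.
Finally, put
$$\Pi:=\Ker\bigl(\FrM{\oQ}{X_m}\to\FrM{\oQ}{X_{m-1}}\bigr),\qquad K:=\Ker\bigl(X_m\oo\oQ\to X_{m-1}\oo\oQ\bigr).$$

\begin{example} \label{ExampleK}
Let $\oD=\Fr{\mu,\tau}$, where $\mu$ is binary of degree $0$, $\tau$ is ternary of degree $1$ and
$$d\tau=\mu\oo_1\mu+\mu\oo_2\mu.$$
The level equals the degree and the weight is the arity minus $1$.
This is a $1$-skeleton with $\oQ=\oA$.
Going around the pentagon of bracketings of four letters changes the sign five times, so $\oA(n)=0$ for $n\geq 4$.
Hence $\oA$ has the basis
$$q_1=\id,\qquad q_2=\mu,\qquad q_3=\mu(q_2,q_1)=-\mu(q_1,q_2).$$
The complex $\oK$ has the basis
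$$[ab]:=\mu(q_a,q_b),\qquad [abc]:=\tau(q_a,q_b,q_c),\qquad 1\leq a,b,c\leq 3.$$
The non-zero values of its differential are
$$\begin{array}{ll}
\dd[111]=[21]+[12], & \dd[211]=[31]+[22], \\[2pt]
\dd[121]=[13]-[31], & \dd[112]=[22]-[13], \\[2pt]
\dd[311]=-\dd[122]=[32],\qquad & \dd[113]=\dd[221]=[23], \\[2pt]
\dd[212]=[32]-[23], & \\[2pt]
\dd[213]=\dd[321]=[33], & \dd[123]=\dd[312]=-[33].
\end{array}$$
Therefore $K$ has the following basis of $20$ elements:
\begin{itemize}
\item in arity $5$: \ $[131]$, \ $[113]-[221]$, \ $[311]+[122]$, \ $[212]-[311]+[113]$;
\item in arity $6$: \ $[132]$, \ $[231]$, \ $[222]$, \ $[123]+[213]$, \ $[312]+[321]$, \ $[213]-[321]$;
\item in arities $7$, $8$, $9$: \ all the $6+3+1$ symbols $[abc]$.
\end{itemize}
\end{example}

\subsection{The root filtration}

Using \eqref{Root}, filter $\ol{\oD}$ by the level of the root vertex:
$$\mathfrak{F}_p:=(X_0\op\cdots\op X_p)\oo\oD,\qquad 0=\mathfrak{F}_{-1}\subset\mathfrak{F}_0\subset\cdots\subset\mathfrak{F}_m=\ol{\oD}.$$
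For $x\in X_p$, we have
\begin{equation} \label{DiffOfTree}
d\bigl(x(a_1,\ldots,a_r)\bigr)=(dx)(a_1,\ldots,a_r)+\sum_i\pm x(a_1,\ldots,da_i,\ldots,a_r).
\end{equation}
The first term lies in $\mathfrak{F}_{p-1}$, because $dx$ has level $p-1$ and positive weight.
Hence the $\mathfrak{F}_p$ are subcomplexes.
By \eqref{Kunneth}, they give a spectral sequence
$$E^1_{p,*}=X_p\oo\oH\ \Longrightarrow\ \ol{\oH},\qquad d^r:E^r_{p,q}\to E^r_{p-r,q+r-1},$$
where $q$ is the total level of the factors from $\oH$.

The differential $d^1$ comes from those trees in $dx$ whose root has level $p-1$.
All other vertices of such a tree have level $0$.
Applying \eqref{DiffOfTree} to cycles $a_i$, we get
\begin{equation} \label{FirstDiff}
d^1\bigl(x(h_1,\ldots,h_r)\bigr)=\rho(dx)(h_1,\ldots,h_r),\qquad h_i\in\oH.
\end{equation}
On the right, the factors from $\oQ=\oH_0$ are composed with the $h_i$ in the operad $\oH$.
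In particular, the row $E^1_{*,0}$ is the complex $\oK$.

\begin{lemma} \label{LemmaRow}
The composition $X_0\oo\oQ\to\ol{\oQ}$ induces $H_0(\oK)\cong\ol{\oQ}$.
We have $H_p(\oK)=0$ for $0<p<m$, and $\rho$ induces a surjection $\oH_m\to H_m(\oK)=K$.
\end{lemma}

\begin{proof}
The rows $0<q<m$ of $E^1$ vanish by the definition of a skeleton.
For $r\geq 2$, a non-zero differential $E^r_{p,0}\to E^r_{p-r,r-1}$ would require $r-1\geq m$ and $p\geq r$, which is impossible as $p\leq m$.
No such differential ends in the row $q=0$.
Thus $H_p(\oK)=E^\infty_{p,0}$ is the quotient of $\ol{\oH}_p$ by the classes coming from $\mathfrak{F}_{p-1}$, and the quotient map is induced by $\rho$.
This proves the claims for $p>0$.
For $p=0$ the quotient map is bijective and its inverse is the composition.
\end{proof}

By the lemma, we can choose a map of collections
$$\sigma:K\to\oD_m\qquad\mbox{with}\qquad d\sigma=0,\quad \rho\sigma=\id_K.$$
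In the symmetric case, we make it equivariant by averaging.
Put $\oG:=\Fr{K}$, with zero differential.
Then $\sigma$ extends to a dg operad morphism $\sigma:\oG\to\oD$.

\begin{theorem} \label{ThmCollection}
The map
$$\varphi:\oQ\oo\Fr{K}\to H_*(\oD),\qquad q(g_1,\ldots,g_r)\mapsto q([\sigma g_1],\ldots,[\sigma g_r]),$$
is an isomorphism of collections.
\end{theorem}

\begin{proof}
We use induction on the weight.
In weight $0$ both sides are $I$.
Let $w\geq 1$ and suppose $\varphi$ is bijective in weights less than $w$.
For the rest of the proof we work in weight $w$.

The map $\varphi$ commutes with the left action of $\oQ$.
By \eqref{FirstDiff},
$$\id_X\oo\varphi:\oK\oo\oG=X\oo(\oQ\oo\oG)\to X\oo\oH=E^1$$
is therefore a chain map.
Since $X$ has positive weights, only weights less than $w$ of $\oQ\oo\oG$ and of $\oH$ occur here.
So this chain map is an isomorphism.
Lemma \ref{LemmaRow} and \eqref{Kunneth} now give
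$$E^2_{0,*}\cong\ol{\oQ}\oo\oG,\qquad E^2_{m,*}\cong K\oo\oG=\ol{\oG},$$
and all the other columns of $E^2$ vanish.

Let $g=\kappa(g_1,\ldots,g_r)\in K\oo\oG$.
Then $\sigma g=(\sigma\kappa)(\sigma g_1,\ldots,\sigma g_r)$ is a cycle of $\oD$.
Modulo $\mathfrak{F}_{m-1}$, only those trees in $\sigma\kappa$ contribute whose root has level $m$.
Their other vertices have level $0$, and their image in $X_m\oo\oQ$ is $\rho\sigma\kappa=\kappa$.
Hence $\sigma g$ represents the element $g$ of $E^2_{m,*}$.
So the column $m$ consists of permanent cycles and $E^2=E^\infty$.

We obtain a short exact sequence
$$0\to\ol{\oQ}\oo\oG\to\oH\to\ol{\oG}\to 0.$$
The first map is the edge map.
It is induced by the composition $X_0\oo\oH\to\oH$, so it is the restriction of $\varphi$.
We have just seen that the restriction of $\varphi$ to $\ol{\oG}$ is a section of the second map.
As $\oQ\oo\oG=(\ol{\oQ}\oo\oG)\op\ol{\oG}$ in positive weights, $\varphi$ is bijective in weight $w$.
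\end{proof}

\subsection{From modules back to operads}

Theorem \ref{ThmCollection} depends on $\sigma$ and does not describe the operadic composition.
The module $\Pi$ takes care of both.

\begin{lemma} \label{LemmaHurewicz}
The derivation $\delta$ induces an isomorphism of $\oQ$-modules $\oH_m\cong\Pi$.
The module $\Pi$ is spanned by the elements $q\oo_i\delta\sigma\kappa$ with $q\in\oQ$ and $\kappa\in K$.
\end{lemma}

\begin{proof}
The complex \eqref{ModuleComplex} is zero in level $m+1$, so the chain map $\delta$ induces $\oH_m\to\Pi$.
This is a module morphism by the Leibniz rule, because $\pi$ vanishes in level $m$.

The level $m$ part of $\oQ\oo\oG$ is $\oQ\oi K$.
By Theorem \ref{ThmCollection}, it remains to show that
$$\delta\varphi:\oQ\oi K\to\Pi,\qquad q\oo_i\kappa\mapsto q\oo_i\delta\sigma\kappa,$$
is bijective.
Give $\Pi$ the outer filtration and filter $\oQ\oi K$ by the weight of $q$.
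The map preserves the filtrations.
Further, $\gr\Pi$ is contained in the level $m$ cycles of $\oQ\oi\oK$, that is, in $\oQ\oi K$.
Since $\rho\sigma=\id_K$, the composite
$$\oQ\oi K\xrightarrow{\gr(\delta\varphi)}\gr\Pi\subset\oQ\oi K$$
is the identity.
Hence $\gr(\delta\varphi)$ is bijective.
The filtrations are finite in each weight, so $\delta\varphi$ is bijective too.
\end{proof}

\begin{theorem} \label{ThmOperad}
For every $m$-skeleton $\oD$, there is a canonical isomorphism of operads
$$T_\oQ(\Pi)\cong H_*(\oD).$$
\end{theorem}

\begin{proof}
The identifications $\oQ=\oH_0$ and $\Pi\cong\oH_m$ define a morphism $\psi:T_\oQ(\Pi)\to\oH$.
We regard $K$ as a subcollection of $\Pi$ via $\delta\sigma$.
Composition in $T_\oQ(\Pi)$ gives a map $\chi:\oQ\oo\oG\to T_\oQ(\Pi)$ with $\psi\chi=\varphi$.
By Theorem \ref{ThmCollection}, it is enough to prove that $\chi$ is surjective.

The image $W$ of $\chi$ contains $\id$.
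Since $\oQ$ and $\Pi$ generate $T_\oQ(\Pi)$, we only have to check that $a(w_1,\ldots,w_r)\in W$ whenever all $w_i\in W$ and $a$ lies in $\oQ$ or in $\Pi$.
This is clear for $a\in\oQ$.
Let $a\in\Pi$ and $w_i=q_i(g_{i1},g_{i2},\ldots)$ with $q_i\in\oQ$ and $g_{ij}$ in the image of $\oG$.
Then
$$a(w_1,\ldots,w_r)=\pm\bigl(a(q_1,\ldots,q_r)\bigr)(g_{11},g_{12},\ldots).$$
The element $a(q_1,\ldots,q_r)$ lies in $\Pi$.
By Lemma \ref{LemmaHurewicz} it is a sum of elements $q\oo_i\kappa$.
Composing such an element with the $g_{ij}$ gives $q$ applied to one element $\kappa(g,g',\ldots)$ and to the remaining $g_{ij}$.
This lies in $W$.
\end{proof}

\section{L\"ofwall's formula for operads} \label{SectionLofwall}

\subsection{Reminder} \label{Reminder}

Let $\oP$ be an operad with zero differential and $\oP(1)=k$, finite-dimensional in each weight.
Dualizing its bar construction $\mathrm{B}\oP$ weight by weight gives the dg operad
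$$\oD(\oP)=(\Fr{X},d),\qquad X_j:=\ \downarrow(\oP^{(j+1)})^*,$$
where $\downarrow$ is the desuspension and $d$ is dual to the partial compositions of $\oP$.
We place $X_j$ in level $j$, so the level of a tree is its weight minus its number of vertices.
Denote
$$\Ext(\oP):=H_*(\oD(\oP)),\qquad \oP^!:=\Ext(\oP)_0.$$
We use the following standard facts.
\begin{enumerate}
\item If $\oP$ is quadratic, then $\oP^!$ is its Koszul dual, up to a suspension.
The operad $\oP$ is Koszul iff $\Ext(\oP)=\oP^!$.
A quadratic operad is Koszul iff its dual is \cite{GK}, \cite[Chapter 7]{LV}.
\item $\oP$ has a minimal model, that is, a free resolution $(\Fr{Y},d)\to\oP$ with decomposable differential.
It is unique up to isomorphism \cite{MModels}.
\item The minimal model is the cobar construction of the homotopy cooperad obtained by transferring the structure of $\mathrm{B}\oP$ to its homology \cite{DV}.
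In particular, $Y\cong\ \downarrow\ol{\Ext(\oP)}^{\,*}$, and the quadratic part of $d$ is dual to the composition of $\Ext(\oP)$.
\end{enumerate}

\subsection{Cube-zero operads}

We call $\oP$ \textbf{cube-zero} if $\oP^{(w)}=0$ for $w\geq 3$.
It need not be quadratic.
For example, all the operads of totally associative $n$-ary algebras considered in \cite{MR} that vanish in weight $3$ are of this kind.

\begin{theorem} \label{ThmLofwall}
Let $\oP$ be cube-zero.
Then $\oD(\oP)$ is a $1$-skeleton, and with its $\Pi$ and $K$ we have
$$\Ext(\oP)\cong T_{\oP^!}(\Pi)\mbox{ as operads},\qquad \Ext(\oP)\cong\oP^!\oo\Fr{K}\mbox{ as collections}.$$
The series $p=p_{\Ext(\oP)}$ is given by
\begin{equation} \label{LofwallFormula}
p\inv=(1+z)\,f_{\oP^!}\inv(t,u)-z\,f_\oP(t,-u).
\end{equation}
\end{theorem}

\begin{proof}
We have $X_j=0$ for $j\geq 2$, so Theorems \ref{ThmCollection} and \ref{ThmOperad} apply.

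We compute the series for any $m$-skeleton which is finite-dimensional in each weight.
Put $e:=t-\sum_j(-1)^jf_{X_j}$.
By Lemma \ref{LemmaRow}, the Euler characteristic of $\oK$ is
$$(t-e)\oo f_\oQ=(f_\oQ-t)+(-1)^mf_K.$$
In other words,
\begin{equation} \label{SeriesK}
(-1)^mf_K=t-e\oo f_\oQ.
\end{equation}
By \eqref{Root}, $p_\oG=t+z^mf_K\oo p_\oG$, that is, $p_\oG\inv=t-z^mf_K$.
Theorem \ref{ThmCollection} says that $p_\oH=f_\oQ\oo p_\oG$.
Hence
\begin{equation} \label{GeneralFormula}
p_\oH\inv=(t-z^mf_K)\oo f_\oQ\inv=\bigl(1-(-z)^m\bigr)f_\oQ\inv+(-z)^me.
\end{equation}
For $\oD(\oP)$ we have $e=f_\oP(t,-u)$, and $m=1$ gives \eqref{LofwallFormula}.
\end{proof}

Every Koszul operad satisfies the Ginzburg--Kapranov equation
\begin{equation} \label{GKEquation}
f_\oP\bigl(f_{\oP^!}(t,u),-u\bigr)=t.
\end{equation}
The converse fails already for quadratic associative algebras \cite{Positselski}, \cite{Roos}.
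It does hold in our situation:

\begin{corollary}
Let $\oP$ be a quadratic operad such that $\oP$ or $\oP^!$ is cube-zero.
Then $\oP$ is Koszul iff \eqref{GKEquation} holds.
If $\oP$ is cube-zero and not Koszul, then $\Ext(\oP)$ contains a non-trivial free operad and is non-zero in every level.
\end{corollary}

\begin{proof}
Both Koszulness and \eqref{GKEquation} are symmetric in $\oP$ and $\oP^!$, so let $\oP$ be cube-zero.
By \eqref{SeriesK}, the equation \eqref{GKEquation} holds iff $K=0$.
By Theorem \ref{ThmLofwall}, this is equivalent to $\Ext(\oP)=\oP^!$.
If $K\neq 0$, then $\Fr{K}$ is non-zero in every level, and it is a suboperad of $\Ext(\oP)$ by Theorem \ref{ThmCollection}.
\end{proof}

\begin{example}
Skeleta with $m>1$ arise from nilpotent algebras.
Let $\oP$ be Koszul, let $c\geq 2$ and let $\oP'$ be the quotient of $\oP$ by the weights greater than $c$.
Then $\oD(\oP')$ agrees with $\oD(\oP)$ in levels at most $c-1$, so it is a $(c-1)$-skeleton with $\oQ=\oP^!$.
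Thus \eqref{GeneralFormula} counts the generators of the minimal model of $\oP'$.
For the associative operad, \eqref{SeriesK} gives $f_K(t,1)=t^{c+2}/(1-t)^{c+1}$.
\end{example}

\section{The minimal model of the anti-associative operad} \label{SectionAnti}

\subsection{Generators}

The operad $\oA$ is cube-zero.
Up to operadic suspension, $\oD(\oA)$ is the dg operad $\oD$ of Example \ref{ExampleK}.
Indeed, for the associative operad the differential of the ternary generator is $\mu\oo_1\mu-\mu\oo_2\mu$, and passing to $\oA$ changes the sign of the second structure constant.
The suspension affects neither arities nor levels, and we omit it.
In this section, $\oK$ and $K$ are those of Example \ref{ExampleK}.

\begin{theorem} \label{ThmAnti}
$\Ext(\oA)\cong\oA\oo\Fr{K}$ has a basis consisting of the elements
$$g_1,\qquad q_2(g_1,g_2),\qquad q_3(g_1,g_2,g_3),$$
where the $g_i$ are planar trees, possibly trivial, with vertices decorated by the $20$ basis elements of $K$.
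The basis elements other than $\id$ index the generators of the minimal model of $\oA$.
An element of arity $n$ with $s$ vertices from $K$ corresponds to a generator of degree $n-2-s$.
The number of these elements is the number $b_{n,s}$ of \eqref{MainFormula}.
It is non-zero iff
$$4s+1\leq n\leq 8s+3.$$
\end{theorem}

\begin{proof}
The basis is given by Theorem \ref{ThmLofwall} and Example \ref{ExampleK}, and its relation to the minimal model was recalled in Section \ref{Reminder}.
An element with $s$ vertices from $K$ has level $s$.
A tree of arity $n$ and level $s$ in $\mathrm{B}\oA$ has $n-1-s$ vertices, each of degree $1$.
After the desuspension we get the degree $n-2-s$.

For the count, set $u=1$ and write
$$f(t):=f_\oA=t+t^2+t^3,\qquad \kappa(t):=f_K=t^5(4+6t+6t^2+3t^3+t^4).$$
Then $p_{\Ext(\oA)}=f(g)$, where $g=t+z\kappa(g)$.
The Lagrange inversion formula gives
$$f(g)=f(t)+\sum_{s\geq 1}\frac{z^s}{s!}\Bigl(\frac{d}{dt}\Bigr)^{s-1}\bigl(f'(t)\kappa(t)^s\bigr).$$
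The coefficient of $t^nz^s$ is \eqref{MainFormula}, also for $s=0$.
The polynomial in \eqref{MainFormula} has degree $4s+2$ and all its coefficients are positive.
This proves the last claim.
\end{proof}

\begin{example}
The first non-zero values of $b_{n,s}$ are
$$\begin{array}{c|cccccccccccc}
n   & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 \\ \hline
s=0 & 1 & 1 &   &   &   &   &   &   &    &    &    &    \\
s=1 &   &   &   & 4 & 14 & 30 & 33 & 25 & 11 & 3 &  &   \\
s=2 &   &   &   &   &   &   &   & 80 & 440 & 1368 & 2652 & 3668 \\
s=3 &   &   &   &   &   &   &   &   &    &    &    & 2240
\end{array}$$
The columns $n\leq 5$ agree with \cite{MR}.
The alternating sums of the columns are the coefficients of
$$(t-t^2+t^3)\inv=t+t^2+t^3-4t^5-14t^6-30t^7-33t^8+55t^9+429t^{10}+\cdots.$$
Arity $9$ is the first one in which this series does not give the number of generators: its coefficient is $55=80-25$.
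\end{example}

Although $K$ has dimension $20$, much less is needed to generate the operad:

\begin{corollary}
The operad $\Ext(\oA)$ is generated by $\mu$ and four elements of arity $5$.
\end{corollary}

\begin{proof}
By Theorem \ref{ThmAnti}, the minimal model of $\oA$ has one generator in each of the degrees $0$ and $1$.
They generate a copy of $\oD$.
In degree $2$ there are exactly four generators, all of arity $5$.
The model has no homology in degree $1$, so the classes of their differentials generate the $\oA$-module $H_1(\oD)\cong\Pi$.
Now use Theorem \ref{ThmOperad}.
\end{proof}

\subsection{The differential}

A \emph{contraction} of a complex $C$ onto a complex $C'$ consists of chain maps $i:C'\to C$, $p:C\to C'$ and a map $h:C\to C$ of degree $1$ such that
$$pi=\id,\qquad \id-ip=dh+hd,\qquad hi=0,\quad ph=0,\quad h^2=0.$$
To write down the differential of the minimal model, we need a contraction of $\oD$ onto $H:=\oA\oo\oG$, where $\oG=\Fr{K}$.

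We begin with a contraction $(i_\oK,p_\oK,h_\oK)$ of $\oK$ onto $\ol{\oA}\op K$.
The map $h_\oK$ vanishes on $\oK_1$, on $[11]$ and on $[21]$, and
$$\begin{array}{ll}
h_\oK[12]:=[111], & h_\oK[22]:=\frac12([211]+[121]+[112]), \\[3pt]
h_\oK[31]:=[211]-h_\oK[22],\qquad & h_\oK[13]:=h_\oK[22]-[112], \\[3pt]
h_\oK[32]:=[311], & h_\oK[23]:=[113],\qquad h_\oK[33]:=[213].
\end{array}$$
The map $i_\oK$ is the inclusion on $K$ and sends $q_2$ to $[11]$ and $q_3$ to $[21]$.
The map $p_\oK$ is the composition $\oK_0\to\ol{\oA}$ in level $0$ and $\id-h_\oK\dd$ in level $1$.
The required identities follow from the table in Example \ref{ExampleK}.

Now we define $(i,p,h)$ by induction on the arity.
In arity $1$, take $i=p=\id$ and $h=0$.
In arity $n\geq 2$, write the differential of $\ol{\oD}=X\oo\oD$ as $d_0+\theta$.
Here $d_0$ acts on the factors from $\oD$, while $\theta$ vanishes on trees with root $\mu$ and
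$$\theta\bigl(\tau(a,b,c)\bigr)=\mu(\mu(a,b),c)+\mu(a,\mu(b,c)).$$
The factors from $\oD$ have arities less than $n$, so we can put $i_0:=\id_X\oo i$, $p_0:=\id_X\oo p$ and
$$h_0\bigl(x(a_1,\ldots,a_r)\bigr):=\sum_{j=1}^r(-1)^{|x|+|a_1|+\cdots+|a_{j-1}|}\,x(ipa_1,\ldots,ipa_{j-1},ha_j,a_{j+1},\ldots,a_r).$$
Next, let
$$i_1:=i_0-h_0\theta i_0,\qquad p_1:=p_0-p_0\theta h_0,\qquad h_1:=h_0-h_0\theta h_0.$$
Applying $(i_\oK,p_\oK,h_\oK)$ to the left factor gives a contraction $(i_2,p_2,h_2)$ of $X\oo H=\oK\oo\oG$ onto $(\ol{\oA}\op K)\oo\oG=\ol{H}$.
In arity $n$, define
\begin{equation} \label{Recursion}
i:=i_1i_2,\qquad p:=p_2p_1,\qquad h:=h_1+i_1h_2p_1.
\end{equation}

\begin{lemma} \label{LemmaContraction}
The maps \eqref{Recursion} form a contraction of $\oD$ onto $(H,0)$.
For $a,b\in H$, they satisfy
\begin{equation} \label{Multiplicative}
p\,\mu(ia,ib)=\mu(a,b),
\end{equation}
where the right-hand side is the left action of $\oA$ on $\oA\oo\oG$.
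\end{lemma}

\begin{proof}
Suppose both claims hold in arities less than $n$.
Then $(i_0,p_0,h_0)$ is the usual tensor product of contractions, so in arity $n$ it contracts $(X\oo\oD,d_0)$ onto $(X\oo H,0)$.
Apply the homological perturbation lemma to $\theta$.
The maps $i_0,p_0,h_0$ preserve the root, whereas $\theta$ changes it from $\tau$ to $\mu$.
So every term containing $\theta$ twice vanishes.
Hence $(i_1,p_1,h_1)$ contracts $(X\oo\oD,d)$ onto $(X\oo H,p_0\theta i_0)$.

By \eqref{Multiplicative} in lower arities,
$$p_0\theta i_0\bigl(\tau(a,b,c)\bigr)=\mu(\mu(a,b),c)+\mu(a,\mu(b,c)),$$
where the outer $\mu$ is the factor from $X$ and the inner one acts on $H$.
This is the differential of $\oK\oo\oG$.
Thus \eqref{Recursion} is the composite of two contractions, and so it is a contraction.

Finally, $p_1i_0$ is the identity on elements with root $\mu$, and on these elements $p_2$ is the action of $\mu$ on $H$.
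This proves \eqref{Multiplicative} in arity $n$.
\end{proof}

It remains to insert this contraction into the homotopy transfer formulas \cite{Granaker}, \cite{DV}.
Let $T$ be a planar tree with vertices decorated by elements of $\ol{H}$.
If $T$ has one vertex, decorated by $a$, put $c(T):=ia$.
Otherwise, each internal edge $e$ cuts $T$ into a tree $T'_e$ containing the root and a tree $T''_e$, and we put
\begin{equation} \label{Transfer}
c'(T):=\sum_e\pm\,c(T'_e)\oo_e c(T''_e),\qquad c(T):=-h\,c'(T),\qquad m(T):=p\,c'(T).
\end{equation}
The compositions are taken in $\oD$ and the signs are those of the bar construction.
The maps $m$ are the transferred homotopy operad structure.
Fact 3 of Section \ref{Reminder} and Lemma \ref{LemmaContraction} now give

\begin{theorem}
The minimal model of $\oA$ is the free operad on the generators of Theorem \ref{ThmAnti}, with the differential dual to the maps $m$ defined by \eqref{Recursion} and \eqref{Transfer}.
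\end{theorem}

All the sums are finite, and no further choices or linear systems are involved.

\subsection{Cohomology of anti-associative algebras}

Let $A$ be an anti-associative algebra.
Its operadic cohomology is computed by the derivations from the minimal model of $\oA$ to the endomorphism operad of $A$, with the coboundary given by precomposition with the differential \cite{MModels}, \cite{MR}.
A derivation is determined by arbitrary values on the generators.
Let $C^j(A,A)$ be the part corresponding to the generators of degree $j$.
Theorem \ref{ThmAnti} yields

\begin{corollary}
For every $j\geq 0$,
$$C^j(A,A)\cong\bigoplus_{\frac{j-1}{7}\leq s\leq\frac{j+1}{3}}\Hom_k(A^{\ot(j+s+2)},A)^{\op b_{j+s+2,s}}.$$
\end{corollary}

Writing $E_n:=\Hom_k(A^{\ot n},A)$, the complex begins with
$$E_2\to E_3\to E_5^{4}\to E_6^{14}\to E_7^{30}\to E_8^{33}\op E_9^{80}\to E_9^{25}\op E_{10}^{440}\to\cdots.$$
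The first three terms are those found in \cite{MR}.

The numbers $b_{n,s}$ depend only on the series of $\oA$ and of $\oA^!$.
They are therefore the same for the relation $(ab)c=\lambda\,a(bc)$ with any $\lambda\neq 0,1$.
Indeed, the two sides of the pentagon give $\lambda^2\neq\lambda^3$, so this operad vanishes from arity $4$ on, and so does its Koszul dual, which has the parameter $\lambda^{-1}$.

\end{document}
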